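\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Separation of lengths for open billiards]{Exponential separation of the lengths\\ of periodic trajectories for smooth open billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every open billiard in the plane can be approximated in the $C^\infty$ topology by billiards whose length spectrum is simple and exponentially separated, with an exponent depending only on the initial billiard. The separation holds almost surely for a random smooth deformation of the boundary. This shows that the separation condition (S) discussed by Petkov and Stoyanov holds for a dense set of planar obstacles, and it gives smooth obstacles satisfying (S) in every dimension. The main step is a lower bound for the distance between two periodic orbits in the dual of $C^r$, with an exponential rate that does not depend on $r$.
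\end{abstract}

\maketitle

{\bf Key words:} open billiard, periodic reflecting rays, length spectrum, separation condition.

\section{Introduction}

Pollicott and Sharp \cite{PoS} counted pairs of closed geodesics whose lengths differ by an amount lying in a slowly shrinking interval. Petkov and Stoyanov \cite{PS2} did the same for the periodic rays of an open billiard. Their method does not reach intervals shorter than the mean spacing of the lengths, and Sect.~5 of \cite{PS2} asks what happens there. The basic question is whether an obstacle can satisfy the condition
$$
{\rm (S)}\qquad \begin{cases}\text{there is $\delta>0$ such that for each primitive periodic ray $\gamma$ of length $T_\gamma$}\\
\text{the interval $[T_\gamma-e^{-\delta T_\gamma},T_\gamma+e^{-\delta T_\gamma}]$ contains no other primitive length.}\end{cases}
$$
Its interest comes from scattering theory. In the trace formula for the Dirichlet problem, rays with even and odd numbers of reflections contribute with opposite signs, and (S) limits their cancellation. By \cite{P} it implies Ikawa's modified Lax--Phillips conjecture, which Chaubet and Petkov \cite{CP} proved for analytic boundaries by another method.

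For generic obstacles the lengths are rationally independent \cite{PS1}, but this gives no bound on the gaps. The existence of generic obstacles with exponentially separated lengths is described in \cite{P} as a difficult open problem. More is known for closed geodesics. Dolgopyat and Jakobson \cite{DJ} proved exponential separation for hyperbolic surfaces defined by algebraic numbers, and showed that it fails for Baire generic negatively curved metrics. Schenck \cite{Sch} proved that it holds for a $C^r$ dense set of metrics, with an exponent that tends to infinity with $r$. The case $r=\infty$ was left open.

There are two obstacles to proving (S). First, two rays with $n$ reflections can be $e^{-cn}$ close, and a bump function that tells them apart has $C^r$ norm $e^{crn}$. This is why the exponent in \cite{Sch} depends on $r$. Second, only the boundary can be perturbed, and different rays may hit it at almost the same points. We overcome both in the plane.

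Let $K=K_1\cup\dots\cup K_{\kappa_0}\subset\R^2$, $\kappa_0\geq3$, where the $K_i$ are disjoint compact convex domains with $C^\infty$ boundaries of positive curvature. We assume the no-eclipse condition
$$
{\rm (H)}\qquad K_l\cap \text{convex hull}\,(K_i\cup K_j)=\emptyset\quad\text{whenever } l\neq i,j .
$$
Periodic rays are taken without orientation. Parametrize each component of $\Gamma=\partial K$ by $x\in\R/\Z$, proportionally to arc length. For a small function $V$ on $\Gamma$, let $K_V$ be the obstacle obtained by moving each boundary point a distance $V(x)$ along the outward normal.

Fix $\chi\in C_0^\infty(-1,1)$ with $\chi\geq0$ and $\sum_{q\in\Z}\chi(x-q)=1$. On each component put $W_{k,q,d}(x)=\chi(2^kx-q)(2^kx-q)^d$. We consider random series
\begin{equation}\label{series}
V=\sum_{k\geq k_{\min}}2^{-5k\,r(k)}\sum_{q}\sum_{0\leq d<r(k)}\omega_{k,q,d}\,W_{k,q,d}.
\end{equation}
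Here $q$ runs over the $2^k$ grid points of every component, the $\omega_{k,q,d}$ are independent and uniform on $[-1,1]$, and $r(k)$ is a nondecreasing sequence of integers. If $r(k)\to\infty$, then $V\in C^\infty(\Gamma)$.

\begin{thm}
There exists $\delta>0$, depending only on $K$, with the following property. For every neighbourhood of $0$ in $C^\infty(\Gamma)$ there is a series \eqref{series}, with $r(k)\to\infty$ and with values in this neighbourhood, such that almost surely
$$
|T_\gamma-T_{\gamma'}|\geq c\,e^{-\delta\max(T_\gamma,T_{\gamma'})}
$$
for some $c=c(V)>0$ and all distinct primitive periodic rays $\gamma,\gamma'$ of $K_V$.
\end{thm}

\begin{cor}
The obstacles with simple length spectrum satisfying {\rm (S)} are $C^\infty$ dense among planar obstacles satisfying {\rm (H)}. For every $N\geq2$ and $\kappa_0\geq3$ there are unions of $\kappa_0$ smooth strictly convex bodies in $\R^N$ satisfying {\rm (H)} and {\rm (S)}.
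\end{cor}

In particular, the pair correlation function of $K_V$ in windows $[-\epsilon_n,\epsilon_n]$ eventually counts only the diagonal, once $\epsilon_n$ decays faster than a fixed exponential.

The independence of the exponent from the smoothness comes from a deterministic estimate. The phase space of the billiard map consists of pairs $(x_0,x_1)$ of consecutive reflection points. For a primitive ray $\gamma$, let $\mu_\gamma$ be the sum of the counting measures on the periodic orbits given by its two orientations.

\begin{thm}
There exists $C_*>0$, depending only on $K$, such that for every $r$, and all distinct primitive rays $\gamma,\gamma'$ for which the larger number of reflections $n$ exceeds some $n_0(r)$,
$$
\sup\{\,|\mu_\gamma(F)-\mu_{\gamma'}(F)|:\ \|F\|_{C^r}\leq1\}\geq e^{-C_*n}.
$$
\end{thm}

Here is the idea. We pass from test functions living on long words of the symbolic coding to test functions living on shorter words. A word of length $\ell$ without short periods occurs $m\lesssim n/\ell$ times. Interpolation in one variable loses $e^{-Cm}$ for each deleted letter, and the sum of these losses over all scales is not $O(n)$. But a letter may be deleted at either end. A rank argument shows that at one of the two ends the loss is only $e^{-C\sqrt m}$, which is summable. Words with long periodic parts need a separate count.

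Sect.~2 collects standard facts, and Theorem 2 is proved in Sect.~3. In Sect.~4 we show that near coincidences of reflection points are rare; the starting point is the transversality method of \cite{PS1}. Theorem 1 is proved in Sect.~5. The general plan of separating lengths by localized perturbations is that of \cite{Sch}.

\section{Symbolic coding and coordinates}

Let $\Sigma$ be the set of sequences $\xi=(\xi_i)_{i\in\Z}$ with $\xi_i\in\{1,\dots,\kappa_0\}$ and $\xi_i\neq\xi_{i+1}$. Let $\sigma$ be the shift and $(\iota\xi)_i=\xi_{-i}$ the time reversal. Fix a small ball $\cU$ about $0$ in $C^3(\Gamma)$. For $V\in\cU$, each $\xi\in\Sigma$ is the itinerary of exactly one trajectory of $K_V$. We denote the parameters of its reflection points by $x_i(\xi)$. They depend continuously on $(\xi,V)$, and the reflections are uniformly transversal.

A {\it word} $w$ is a finite admissible string, $|w|$ is its length, and $[w]$ is the set of $\xi$ that read $w$ from time $0$. By the theorem of Fine and Wilf \cite{FW}, a word of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. Comparing the minimal periods of consecutive factors, we get:

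\smallskip
(W) {\it If $p'\leq p$, a word of length at least $3p'$ with no period $\leq p$ has a factor of length $3p'$ with no period $\leq p'$.}
\smallskip

\noindent Two occurrences of a word with no period $\leq p$ start more than $p$ apart. We omit integer parts when specifying lengths.

Constants $C_0,C_1,\dots$ depend only on $K$. The constants $C,c$, and the meaning of ``$n$ large'', may also depend on $r$ and on a bound for $\|V\|_{C^{r+3}}$. Points on different components of $\Gamma$ are at distance $1$.

\begin{lem}\label{hyp}
There are $0<\lambda<\Lambda$, depending only on $K$, such that the following hold for $V\in\cU$.

{\rm (a)} If $\xi,\zeta$ agree on $[-k,k]$, then $|x_0(\xi)-x_0(\zeta)|\leq Ce^{-\lambda k}$. If they do not, then
$$|x_0(\xi)-x_0(\zeta)|+|x_1(\xi)-x_1(\zeta)|\geq ce^{-\Lambda k}.$$
Within distance $ce^{-\Lambda k}$ of a trapped point, $x_{\pm k}$ is a function of $(x_0,x_1)$ with $C^r$ norm at most $Ce^{r\Lambda k}$.

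{\rm (b)} The first and last reflection points $(s,u)$ are coordinates on the trajectories following a word $w$. We call them the end coordinates of $w$. They range over a neighbourhood of fixed size of the trapped points, and the other reflection points are uniformly Lipschitz functions of them.

{\rm (c)} Let $w$ be obtained from $v$ by adding at most $k$ letters at each end, with $|v|$ large in terms of $k$. Let $(s,u)$ be the end coordinates of $v$, centred at a trapped trajectory following $w$. There are numbers $\alpha,\beta$, depending only on the letters added on the left and on the right respectively, such that $z_w=(s/\alpha,u/\beta)$ is related to the end coordinates of $w$ by a diffeomorphism. This map and its inverse have $C^r$ norms bounded independently of $k$. Adding $j$ more letters at one end multiplies the corresponding number by a factor between $ce^{-\Lambda j}$ and $Ce^{-\lambda j}$.

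{\rm (d)} There is a positive $C^r$ function $g$ of $(x_0,x_1)$, with $g\circ\iota=g$, such that the derivatives with respect to $V$ in the direction $W$ satisfy
$$dT_\gamma(W)=-\tfrac12\mu_\gamma\big(g\,W(x_0)\big),\qquad |d^2T_\gamma(W,W)|\leq CT_\gamma\|W\|_{C^1}^2,$$
$$dx_i(W)=\sum_jG_{ij}\,g(\sigma^j\xi)\,W'(x_j)+O(\|W\|_\infty),\qquad ce^{-\Lambda|i-j|}\leq|G_{ij}|\leq Ce^{-\lambda|i-j|}.$$
The constants in {\rm (d)} depend only on $K$.
\end{lem}

These are standard consequences of hyperbolicity; see \cite{I}, \cite{PS1}, \cite{CM}. We recall their source. Trajectories are critical points of the length $\sum L(x_i,x_{i+1})$. After scaling by the cosines of the angles of incidence, its Hessian is a strictly diagonally dominant tridiagonal matrix with off-diagonal entries bounded away from $0$. Its inverse is $G$, and the implicit function theorem gives (a), (b) and (d). In (c), as $|v|\to\infty$, the dependence of each end of $v$ on the opposite end of $w$ tends to $0$ in $C^r$. The dependence on the near end is a composition of one-dimensional contractions, so it has bounded distortion.

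\section{The distance between two periodic orbits}

Let $\gamma\neq\gamma'$ be primitive rays and let $n$ be the larger of their numbers of reflections. Regard $\mu=\mu_\gamma-\mu_{\gamma'}$ as a measure on $\Sigma$. It is invariant under $\sigma$ and $\iota$. Its support $\cA$ has at most $4n$ points, with masses $\pm1$ or $\pm2$. A word with no period $\leq p$ occurs at most $4n/p$ times, that is, $\#(\cA\cap[w])\leq 4n/p$. Using the end coordinates of $w$, set
$$\|\mu\|_w=\sup\big\{|\mu({\bf 1}_{[w]}F(s,u))|:\ \|F\|_{C^r(\R^2)}\leq1\big\}.$$
This number does not change when $w$ is reversed.

\begin{prop}\label{key}
There are $C_0$ and $r_0$, depending only on $K$, such that for $r\geq r_0$, $V\in\cU\cap C^{r+3}$ and $n$ large, there is a word $w$ with
$$|w|\leq C_0n/r,\qquad \|\mu\|_w\geq e^{-C_0n},$$
which has no period $\leq n/r^2$.
\end{prop}

\subsection{Moments of measures with few atoms}

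Let $\nu$ be a signed measure on a fixed bounded subset of $\R^2$, with at most $m$ atoms. Put $M_{ab}=\nu(s^au^b)$ and
$$\cN(\alpha,\beta)=\max_{0\leq a,b<m}|M_{ab}|\alpha^a\beta^b .$$

\begin{lem}\label{mom}
The following hold, with constants depending only on $m$ and the bounded set.

{\rm (a)} $|\nu(F)|\leq C\,\cN(1,1)\|F\|_{C^{2m}}$.

{\rm (b)} For large $R$ we have $\max\{\cN(1/R,1),\cN(1,1/R)\}\geq R^{-\sqrt m-1}\cN(1,1)$.

{\rm (c)} Suppose that a monic polynomial $Q(u)$ of degree $d\leq m$, with bounded roots, satisfies $|Q|\leq\epsilon$ on the support of $\nu$. Then for $R\geq1$,
$$\cN(1,1)\leq CR^{d}\cN(1,1/R)+C\epsilon\|\nu\|.$$
\end{lem}

\begin{proof}
For (a), interpolate $F$ on the product of the two projections of the support. The coefficients in Newton's formula are divided differences, so they are bounded by $\|F\|_{C^{2m}}$. For (c), divide $u^b$ by $Q$.

For (b), assume $\cN(1,1)\neq0$ and consider
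$$\phi(t)=\max_{0\leq a,b<2m}\big(\log|M_{ab}|-t(a+2mb)\big),\qquad t_*\leq t\leq(\log R)/2m^2 .$$
Division by the polynomials vanishing on the two projections expresses each $M_{ab}$ as a bounded combination of the $M_{a'b'}$ with $a'\leq\min(a,m-1)$ and $b'\leq\min(b,m-1)$. So for a large constant $t_*$, the maximum is attained only with $a,b<m$.

The $4m^2$ affine functions have distinct integer slopes. If $R$ is large, we can therefore choose $t$ so far from the break points of $\phi$ that one term $|M_{a_0b_0}|e^{-t(a_0+2mb_0)}$ exceeds every other by a factor $2m^2$. Consider the matrix
$$\big(M_{a+a',\,b+b'}\,e^{-t(a+a'+2m(b+b'))}\big),\qquad 0\leq a,a'\leq a_0,\quad 0\leq b,b'\leq b_0 .$$
Each row and each column contains the dominant term exactly once, so the matrix is invertible. It is also a sum of at most $m$ matrices of rank one, one for each atom. Hence $(a_0+1)(b_0+1)\leq m$, and $\min(a_0,b_0)<\sqrt m$. Since $|M_{a_0b_0}|\geq e^{\phi(t)}\geq\cN(1,1)/R$, this proves (b).
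\end{proof}

The inequality $(a_0+1)(b_0+1)\leq m$ is a quantitative form of the classical use of Hankel (catalecticant) matrices to bound the number of atoms of a measure.

\subsection{Words with long periodic parts}

Put $\ell_j=2^{-j}n$ and $p_j=2^{-j/2}\ell_j$, for $j\geq j_0\geq14$ and $2^j\leq r$. An {\it entrance} of level $j$ is a word $e$ of length $\ell_j/4$ that has no period $\leq p_j$, but acquires one when its first letter is deleted.

An entrance has no period $\leq\ell_j/8$. Indeed, by Fine--Wilf such a period would be a multiple of the minimal period of the shortened word, and that minimal period would then be a period of $e$. So $e$ occurs at most $32\cdot2^j$ times.

Fix $E>0$. We say that a finite multiset $Y$ in $\Sigma$ {\it absorbs} $e$ if every $\xi\in\cA\cap[e]$ satisfies one of the following:
\begin{itemize}
\item $\xi\in Y$;
\item for some $H\geq16\ell_j$, $\xi$ agrees on $[-H,H]$ with an element of $Y$ of multiplicity at least $E/H$.
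\end{itemize}
Let $d_j$ be the least integer such that every entrance of level $j$ is absorbed by a multiset of size at most $d_j$. Clearly $d_j\leq32\cdot2^j$.

\begin{lem}\label{runs}
For $n$ large, $\sum_{j\geq j_0}\ell_jd_j\leq C_1(n+2^{-j_0/2}E)$, where $C_1$ is an absolute constant.
\end{lem}

\begin{proof}
We treat each residue class of $j$ modulo $9$ separately, taking its levels in increasing order. We update a multiset $Y$, initially equal to $\cA$, and maintain the following property. Each $\xi\in\cA$ either belongs to $Y$, or agrees on $[-\ell_i/16,\ell_i/16]$ with an element of $Y$ of multiplicity at least $32E/\ell_i$, for some level $i$ already treated.

At level $j$, for each entrance $e$ put
$$S(e)=\bigcup_{\ell_j/16<t\leq\ell_j/8}\sigma^t[e].$$
This union is disjoint. Choose an entrance $e_*$ maximizing the size $D_j$ of $Y\cap S(e_*)$. If there are no entrances, put $D_j=0$.

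For any entrance $e$, there is a $t$ in the above range such that $Y\cap\sigma^t[e]$ has size at most $32D_j/\ell_j$. Let $\xi\in\cA\cap[e]$. The element of $Y$ attached to $\sigma^t\xi$ lies in $\sigma^t[e]$, because $\ell_i\geq2^9\ell_j$. Thus $\sigma^{-t}(Y\cap\sigma^t[e])$ absorbs $e$, with $H=\ell_i/32$. This gives $\ell_jd_j\leq32D_j$.

Now remove $S(e_*)$ from $Y$. Then add the at most $p_j$ shifts of the periodic sequence that extends the periodic part of $e_*$, each with multiplicity $\lceil32E/\ell_j\rceil$. Every removed point agrees with one of these on $[-\ell_j/16,\ell_j/16]$, so the property is maintained. The size of $Y$ drops by $D_j$ and then grows by at most $2^{-j/2}(32E+n)$. Since it starts at no more than $4n$ and stays nonnegative,
$$\sum_jD_j\leq4n+\sum_j2^{-j/2}(32E+n).\qedhere$$
\end{proof}

\subsection{Shortening a word}

Let $C_0$ be a constant to be fixed below, and take $E=4C_0n/\lambda$. Put $m_j=\lceil4n/p_j\rceil=\lceil4\cdot2^{3j/2}\rceil$ and
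$$\psi_j=\Lambda(\sqrt{m_j}+1+d_j)+1,\qquad \psi_j^*=\Lambda(\sqrt{m_j}+1+32\cdot2^j)+1 .$$

\begin{lem}\label{descent}
Assume that $2\psi_j^*\leq\lambda r-1$ and that $n$ is large. Let $w_0$ have no period $\leq p_j$, and suppose that
$$\ell_j\leq|w_0|\leq3\ell_j/2,\qquad e^{-\psi_j\ell_j}\|\mu\|_{w_0}\geq e^{-C_0n}.$$
Then there is a word $w$ with no period $\leq p_j$ such that
$$\ell_j/2\leq|w|\leq3\ell_j/4,\qquad\|\mu\|_w\geq e^{-\psi_j\ell_j}\|\mu\|_{w_0}.$$
\end{lem}

\begin{proof}
Write $\ell,p,m$ for $\ell_j,p_j,m_j$. Let $\Psi$ be the continuous function with $\Psi(\ell/2)=0$, slope $\psi_j$ on $[\ell/2,2\ell]$ and slope $\psi^*_j$ on $[2\ell,\infty)$. Among the words of length at least $\ell/2$ with no period $\leq p$, let $w$ maximize
\begin{equation}\label{score}
\log\|\mu\|_w-\Psi(|w|).
\end{equation}
The maximum exists because $\|\mu\|_w\leq8n$. Comparison with $w_0$ gives the required bound for $\|\mu\|_w$. We assume that $|w|>3\ell/4$ and find a word with a larger value of \eqref{score}.

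Let $J=\lceil(r+4m)\Lambda\rceil+2$ and $k_i=J^ik_0$ for $0\leq i\leq m+1$. The integer $k_0$ is a large constant, independent of $n$. The constants $C,c$ below do not depend on $k_0$. Delete $k_{m+1}$ letters from each end of $w$, and distinguish two cases.

{\it Case A.} The remaining word has no period $\leq p$. Let $w^i$ be $w$ with $k_i$ letters deleted from each end.

{\it Case B.} The remaining word has minimal period $p'\leq p$. This periodicity does not extend to all of $w$. After reversing $w$ if necessary, it breaks on the left. The letter that breaks it begins an entrance $e$ of level $j$. Let $w^i$ be $w$ with $k_i$ letters deleted from the right end only.

In both cases $v=w^{m+1}$ has no period $\leq p$, so it occurs at most $m$ times. All the words below contain $v$, and we use the coordinates of Lemma \ref{hyp}(c) defined by $v$. The number of occurrences of $w^i$ is nondecreasing in $i$. So we can fix $i\leq m$ for which $w^i$ and $w^{i+1}$ have the same occurrences.

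{\it Step 1: a polynomial test function.} Choose $F(z_w)$ with $\|F\|_{C^r}\leq C$ and $|\mu({\bf 1}_{[w]}F)|\geq\|\mu\|_w$. Split $\cA\cap[w]$ according to the extensions $\tilde w$ of $w$ by $k_0$ letters at each end. At most $m$ of these occur, and by maximality
$$\|\mu\|_{\tilde w}\leq e^{2\psi_j^*k_0}\|\mu\|_w.$$
On each of them, replace $F$ by a Taylor polynomial of degree less than $r$. In the coordinates $z_{\tilde w}$ the remainder has $C^r$ norm at most $Ce^{-r\lambda k_0}$. So the remainders contribute at most $Cme^{-k_0}\|\mu\|_w$ in total. For large $k_0$ we obtain an extension $\tilde w$ and a polynomial $P(z_w)$, with bounded coefficients and degree less than $r$, such that
$$|\mu({\bf 1}_{[\tilde w]}P)|\geq c\|\mu\|_w.$$

Let $\nu$ be the restriction of $\mu$ to $[w^i]$, written in the coordinates $z_{w^i}$. In these coordinates $P$ has coefficients at most $Ce^{r\Lambda k_i}$. By Lemma \ref{hyp}(a),(b), the atoms coming from $\tilde w$ are at distance at least $ce^{-2\Lambda k_i}$ from the other atoms. Multiply $P$ by a smooth cut-off that separates the two groups. Lemma \ref{mom}(a) then shows that the moments of $\nu$ satisfy
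\begin{equation}\label{poly}
\cN(1,1)\geq ce^{-(r+4m)\Lambda k_i}\|\mu\|_w .
\end{equation}

{\it Step 2: deleting letters.} Put $k=k_{i+1}-k_i$ and $R=Ce^{\Lambda k}$. Let $w'$ be $w^i$ with $k$ more letters deleted from one end, the right end in Case B. No new atoms appear, and the scale of the corresponding coordinate grows by a factor at most $R$. Testing against monomials in $z_{w'}$ gives
$$\|\mu\|_{w'}\geq c\,\cN(1/R,1)\ \text{ (left end)},\qquad\|\mu\|_{w'}\geq c\,\cN(1,1/R)\ \text{ (right end)}.$$
We claim that for a suitable end,
\begin{equation}\label{rate}
\|\mu\|_{w'}\geq ce^{-\Lambda\theta k}\cN(1,1),
\end{equation}
where $\theta=\sqrt m+1$ in Case A, $\theta=d_j$ in Case B with $|w|\leq3\ell$, and $\theta=32\cdot2^j$ in Case B with $|w|>3\ell$.

In Case A this is Lemma \ref{mom}(b).

In Case B the word $w^i$ contains $e$, so $\nu$ has at most $32\cdot2^j$ atoms. Lemma \ref{mom}(c), with the polynomial that vanishes at all of them, gives the claim when $|w|>3\ell$.

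Suppose now that $|w|\leq3\ell$. Take a multiset of size at most $d_j$ that absorbs $e$, and discard the elements that are not attached to an atom of $\nu$. Let $Q$ have as roots, with multiplicities, the second $z_{w^i}$ coordinates of the remaining elements. Each atom of $\nu$ either gives a root of $Q$, or lies within
$$Ce^{\Lambda k_{m+1}}e^{-\lambda(H-3\ell)}\leq e^{-\lambda H/2}$$
of a root of multiplicity at least $E/H$. Thus $|Q|\leq Ce^{-2C_0n}$ on the support of $\nu$. By \eqref{poly} and $\|\mu\|_w\geq e^{-C_0n}$, this is negligible compared with $\cN(1,1)$ for large $n$. Lemma \ref{mom}(c) gives \eqref{rate}.

In every case the slope of $\Psi$ between $|w'|$ and $|w|$ is at least $\Lambda\theta+1$. By \eqref{poly} and \eqref{rate}, replacing $w$ by $w'$ increases \eqref{score} by at least
$$k-(r+4m)\Lambda k_i-C\geq k_i-C>0$$
if $k_0$ is large. The word $w'$ contains $v$, so it has no period $\leq p$, and $|w'|\geq\ell/2$. This contradicts the choice of $w$.
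\end{proof}

\subsection{Proofs of Proposition \ref{key} and Theorem 2}

One of the two itineraries has minimal period $n$. By (W) it has a factor $w_0$ of length $\ell_{j_0}$ with no period $\leq p_{j_0}$. This factor occurs at most $m_{j_0}$ times. Distinct points of $\cA$ differ within any $2n$ consecutive letters, so the occurrences are at least $ce^{-2\Lambda n}$ apart in end coordinates. Testing against a product of affine functions that vanishes at all but one of them gives
$$\|\mu\|_{w_0}\geq ce^{-2\Lambda m_{j_0}n}.$$

Since $\sum_j\ell_j\sqrt{m_j}=O(n)$, Lemma \ref{runs} gives
$$\sum_{j\geq j_0}\psi_j\ell_j\leq C_2n+4\Lambda C_1\lambda^{-1}2^{-j_0/2}C_0n,$$
with $C_2$ independent of $j_0$ and $C_0$. Choose $j_0$ so that the last term is at most $C_0n/2$. Then choose $C_0\geq2(2\Lambda m_{j_0}+C_2+1)$. Neither choice depends on $r$.

We can now apply Lemma \ref{descent} for $j=j_0,j_0+1,\dots$, as long as $2\psi_j^*\leq\lambda r-1$ and $2^j\leq r$. At the last level, $2^j$ is comparable to $r$, with constants depending only on $K$. The final word has no period $\leq p_j$, and $p_j\geq n/r^2$. After increasing $C_0$ to bound its length, we obtain Proposition \ref{key}.

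For Theorem 2 we may assume $r\geq r_0$. Take $V=0$ and the word $w$ just found. Write the test function in the coordinates $(x_0,x_1)$, and multiply it by a cut-off that separates $[w]$ from the rest of the trapped set. By Lemma \ref{hyp}(a), the result has $C^r$ norm at most $Ce^{2r\Lambda|w|}\leq Ce^{2\Lambda C_0n}$. \qed

\section{Common reflection points}

\subsection{Exact coincidences}

A {\it passage} is a reflection point, called its vertex, together with the unordered pair of neighbouring reflection points. Two trajectories with a common passage coincide up to shift and reversal. Given a set of passages, a point is {\it multiple} if it is the vertex of two different ones. Put $B_0=24^2\kappa_0$.

\begin{lem}\label{generic}
Let a series \eqref{series} take its values in $\cU$, with $r(k)\geq2$, bounded or not. Almost surely:

{\rm (a)} for every $M$ and all $\xi,\zeta\in\Sigma$, at most $B_0$ of the passages of $\xi$ and $\zeta$ at times $|i|\leq3M$ have a multiple vertex;

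{\rm (b)} distinct primitive periodic rays have different lengths.
\end{lem}

\begin{proof}
(a) Consider the $p$ distinct points of the plane that appear in these passages. All but at most four are vertices, and at a vertex the tangent to the boundary is determined by a passage.

Let $y$ be a neighbour in a passage with a multiple vertex. A second passage through that vertex determines the tangent there. Hence $y$ lies on a line determined by at most four of the other points.

Suppose there are at least $25$ such points $y$. In a random ordering of the $p$ points, each $y$ comes after the points that determine its line with probability at least $1/5$. So in some ordering this happens for five of them. For a given combinatorial pattern, the configurations of points therefore form a semialgebraic set of dimension at most $2p-5$. Adding the at most four free tangents, we get dimension at most $2p-1$.

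Such a configuration specifies $p$ distinct points of $\Gamma$, and the values of $V$ and $V'$ at them. Near any given configuration, we can choose a large $k$ and $2p$ functions $W_{k,q,d}$ with $d\in\{0,1\}$ whose $1$-jets at these points are independent. Fix all the other coefficients of $V$. The $2p$ chosen coefficients are then $C^1$ functions of the configuration, so the exceptional values form a null set. Countably many patterns and neighbourhoods cover all cases.

Thus almost surely there are at most $24$ such points $y$. A passage is determined by its two neighbours and the component containing its vertex, and (a) follows.

(b) For two closed polygons there are no free tangents, and a single multiple vertex already gives dimension at most $2p-1$. So almost surely distinct rays have no common reflection point. By Lemma \ref{hyp}(d), $T_\gamma-T_{\gamma'}$ then has a nonzero derivative with respect to one of the coefficients $\omega_{k,q,0}$. The set where the function vanishes and this derivative does not is null.
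\end{proof}

We now fix some integers that depend only on $K$ and $r$. Put
$$B=r\lceil4\log\kappa_0+6\rceil,\qquad t_1=2B_0(B+1)+1 .$$
Choose $t_0\geq t_1$ so large that $Be^{-\lambda t_0}$ is much smaller than $e^{-\Lambda t_1}$, in terms of the constants of Lemma \ref{hyp}(d) and of $\chi$. Put
$$B_1=2B_0+6t_0+1+2(3t_0+1)B,\qquad m'=24r^3,\qquad M=1+m'(B_1+m')+r .$$
Call $\xi$ {\it aperiodic} if the word $\xi_0\dots\xi_{30M}$ has no period $\leq10M$. For $\eta>0$, consider the following property of $V$.

\smallskip
$(P_\eta)$ {\it Let $\xi$ be aperiodic, let $I\subset[0,M]$ have at least $B_1$ elements, and for $a\in I$ let $\zeta^a\in\Sigma$ satisfy $|x_0(\zeta^a)-x_a(\xi)|\leq\eta$. After reversing some of the $\zeta^a$, one can find $a_1,\dots,a_B\in I$, more than $3t_0$ apart, and $b_i\in(a_i,a_i+t_1]$, such that $x_{b_i}(\xi)$ is at distance more than $\eta$ from all the points
\begin{equation}\label{windows}
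x_{a_l+j}(\xi),\quad x_j(\zeta^{a_l}),\qquad|j|\leq t_0,\quad1\leq l\leq B .
\end{equation}
The only exceptions allowed are $x_{b_i}(\xi)$ itself and, when $\zeta^{a_i}$ agrees with $\sigma^{a_i}\xi$ on $[-t_0,t_0]$, the point $x_{b_i-a_i}(\zeta^{a_i})$.}

\begin{lem}\label{select}
If $V$ satisfies the conclusion of Lemma \ref{generic}{\rm (a)}, there is $\eta>0$ such that $(P_\eta)$ holds for all $V'\in\cU$ with $\|V'-V\|_{C^3}<\eta$.
\end{lem}

\begin{proof}
The space $\Sigma$ is compact and aperiodicity is a closed condition. Passing to the limit in a sequence of counterexamples, we see that it suffices to treat $V$ itself with $\eta=0$.

By aperiodicity, a given passage occurs at most twice at times in $[0,M]$, once in each direction. Let $E_0$ be the set of $i\in[0,M]$ for which $x_i(\xi)$ is multiple for the passages of $\xi$ at times in $[-3M,3M]$. Then $\#E_0\leq2B_0$.

There is at most one $c\in[-M,2M]$ with $\iota\sigma^c\xi=\sigma^c\xi$, since two would give a period $\leq6M$. Remove $E_0$ from $I$. If $c$ exists, also remove the times within $3t_0$ of $c$, and keep only the larger of the two parts into which $c$ divides the rest. By the choice of $B_1$, we can pick $a_1,\dots,a_B$ in what remains, more than $3t_0$ apart.

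If $\zeta^{a_l}$ or its reversal equals $\sigma^{a_l}\xi$, orient it so that $\zeta^{a_l}=\sigma^{a_l}\xi$. Otherwise $\zeta^{a_l}$ has a different passage through $x_{a_l}(\xi)$. In that case none of its passages at times $|j|\leq t_0$ is a passage of $\xi$ at a time in $[0,M]$, because this would put $a_l$ in $E_0$. By Lemma \ref{generic}(a), at most $2B_0$ times $i\in[0,M]$ have $x_i(\xi)$ among the points $x_j(\zeta^{a_l})$, $|j|\leq t_0$. The same bounds hold with $[0,M+t_1]$ in place of $[0,M]$, and we use them on this interval.

Choose $b_i\in(a_i,a_i+t_1]$ outside $E_0$ and outside these at most $B$ sets of times. This is possible by the choice of $t_1$. If $x_{b_i}(\xi)=x_{a_l+j}(\xi)$ with $|j|\leq t_0$, then the two passages are equal. So either $a_l+j=b_i$, or $a_l+j=2c-b_i$. The second alternative is impossible, because $a_l+j$ and $b_i$ lie on the same side of $c$.
\end{proof}

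\subsection{Near coincidences}

With $C_0$ from Proposition \ref{key}, put
$$C_3=(\Lambda C_0+C_0+3)/\lambda,\qquad C_4=\Lambda C_3+1,$$
$$L=C_3n/r,\qquad\rho=e^{-C_4n/r},\qquad D=n/r^3 .$$
Call $n$ {\it exceptional} if, for some pair $\gamma\neq\gamma'$ whose larger number of reflections is $n$, there are an aperiodic $\xi\in\cA$, a set $I\subset[0,M]$ with at least $B_1$ elements, and points $\zeta^a\in\cA$, $a\in I$, such that
\begin{itemize}
\item $|x_0(\zeta^a)-x_a(\xi)|\leq\rho$;
\item neither $\zeta^a$ nor $\iota\zeta^a$ agrees with $\sigma^a\xi$ on $[-D,D]$.
\end{itemize}

\begin{prop}\label{rare}
Let $r$ be large in terms of $K$, and let $n$ be large in terms of $r$ and $\eta$. Assume that $r\leq r(k)\leq r+1$ for $\sqrt n\leq k\leq n$. Then the probability that $(P_\eta)$ holds and $n$ is exceptional is at most $e^{-n}$.
\end{prop}

\begin{proof}
Suppose this event occurs, and take $a_i,b_i$ from $(P_\eta)$. Consider the second exception in $(P_\eta)$. There the two trajectories are within $\rho$ of each other at time $a_i$, but their itineraries differ within $D$ steps. By Lemma \ref{hyp}(a),(b), at time $b_i$ they are at least $ce^{-\Lambda D}$ apart. Put $\rho'=e^{-2\Lambda D}$. Then $x_{b_i}(\xi)$ is at distance more than $2\rho'$ from every other point in \eqref{windows}.

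Choose $k$ with $\rho'/8\leq2^{-k}\leq\rho'/4$. At any point, some translate of $\chi$ is at least $1/2$, and there either $|\chi'|\geq1/4$ or $|(x\chi)'|\geq1/4$. So for each $i$ there is a function $W_i=2^{-k}W_{k,q,d}$, with $d\in\{0,1\}$, such that
$$|W_i'(x_{b_i}(\xi))|\geq1/4,\qquad|W_i'|\leq C,\qquad|W_i|\leq\rho'.$$
Its support stays at distance more than $\rho'$ from the other points in \eqref{windows}. The coefficient $\tau_i$ of $W_i$ in $V$ is uniform on an interval $[-R,R]$, where
$$e^{-C_5n/r^2}\leq R\leq(\rho')^4 .$$

Fix all the other coefficients, and consider
$$f_i(\tau)=x_{a_i}(\xi)-x_0(\zeta^{a_i}),\qquad\tau\in[-R,R]^B .$$
As $\tau$ varies, all reflection points move by $O(R)$. So the properties of the $W_i$ persist, with $1/4$ replaced by $1/8$. By Lemma \ref{hyp}(d), throughout the cube,
$$|\partial f_i/\partial\tau_i|\geq ce^{-\Lambda t_1}-Ce^{-\lambda t_0}-C\rho',\qquad|\partial f_l/\partial\tau_i|\leq Ce^{-\lambda t_0}+C\rho'\quad(l\neq i),$$
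with constants depending only on $K$ and $\chi$. By the choice of $t_0$, the Jacobian matrix is uniformly diagonally dominant, and its diagonal entries have constant signs. Hence the set where all $|f_i|\leq\rho$ has diameter $O(\rho)$, and its conditional probability is at most $(C\rho/R)^B$.

It remains to sum over the discrete data. There are at most $4\kappa_0^{2n}$ pairs of rays, $(4n)^{B+1}$ choices of $\xi$ and the $\zeta^{a_i}$, a bounded number of choices of the times, and $(C/\rho')^B$ choices of the $W_i$. For large $r$ we have $\rho/(R\rho')\leq e^{-n/2r}$. The total probability is therefore at most $Cn^{B+1}\kappa_0^{2n}e^{-Bn/2r}\leq e^{-n}$.
\end{proof}

\section{Proofs of Theorem 1 and Corollary 1}

We first convert the test function of Proposition \ref{key} into a perturbation of the boundary.

\begin{prop}\label{grad}
Let $r\geq r_0$, and let $n$ be large and not exceptional. Let $\gamma\neq\gamma'$ be primitive rays whose larger number of reflections is $n$. Choose $k$ with $\rho/8\leq2^{-k}\leq\rho/4$. Then for some $q$ and some $d<r$,
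$$|d(T_\gamma-T_{\gamma'})(W_{k,q,d})|\geq e^{-C_6n},$$
where $C_6=C_0+\Lambda C_0+2$.
\end{prop}

\begin{proof}
Take $w$ from Proposition \ref{key}, and $F$ with $\|F\|_{C^r}\leq1$ and $|\mu({\bf 1}_{[w]}F)|\geq e^{-C_0n}/2$. By (W), $w$ has a factor of length $D/2$ with no period $\leq D/6$. This factor in turn has a factor of length $30M$ with no period $\leq10M$. Since $\mu$ is invariant, we may put the origin of time at the start of the latter.

Split $[w]$ into cylinders given by the letters at times in $[-L,L]$. One of them, $\cC$, satisfies
$$|\mu({\bf 1}_\cC F)|\geq e^{-C_0n}/8n.$$
All points of $\cC$ are aperiodic. At most $4n/(D/6)=m'$ points of $\cA$ agree with them on $[-D/2,D/2]$.

{\it Good times.} Call $i\in[0,M]$ good if both of the following hold:
\begin{itemize}
\item[(i)] $\sigma^i\cC$ and $\iota\sigma^i\cC$ are disjoint;
\item[(ii)] every $\zeta\in\cA$ for which $|x_0(\zeta)-x_i(\xi)|\leq\rho$ for some $\xi\in\cA\cap\cC$ belongs to $\sigma^i\cC\cup\iota\sigma^i\cC$.
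\end{itemize}
Condition (i) fails for at most one $i$, since two centres of symmetry would give a period $\leq2M$.

Fix $\xi\in\cA\cap\cC$ and count the times at which (ii) fails because of $\xi$. Since $n$ is not exceptional, fewer than $B_1$ of them involve a point $\zeta$ such that neither $\zeta$ nor $\iota\zeta$ agrees with $\sigma^i\xi$ on $[-D,D]$. At any other such time, after reversing $\zeta$ if necessary, $\zeta'=\sigma^{-i}\zeta$ is one of at most $m'$ points, and $\zeta'\notin\cC$.

Each $\zeta'$ accounts for at most one time. Indeed, suppose $|x_i(\zeta')-x_i(\xi)|\leq\rho$ for two values of $i$. By Lemma \ref{hyp}(b), two consecutive reflection points of the two trajectories are then $O(\rho)$ close. Since $C_4>\Lambda C_3$, Lemma \ref{hyp}(a) gives $\zeta'\in\cC$, a contradiction.

So at most $1+m'(B_1+m')$ times are not good. By the choice of $M$, there are good times $i_1<\dots<i_r$.

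{\it Matching Taylor expansions.} As a function of $(x_0,x_1)$ near $\cC$, $F$ has $C^r$ norm at most $Ce^{\Lambda C_0n}$. Fix a point of $\cC$. By Lemma \ref{hyp}(b), the differentials $dx_{i_1},\dots,dx_{i_r}$ at this point are pairwise independent, with a uniform bound. For each $d<r$, their $d$-th powers therefore span the homogeneous polynomials of degree $d$ in two variables.

Since $g>0$, induction on the degree gives polynomials $U_1,\dots,U_r$ of one variable, with degree less than $r$ and coefficients at most $Ce^{\Lambda C_0n}$, such that
$$F-\sum_{l=1}^r(g\circ\sigma^{i_l})\,U_l(x_{i_l})$$
vanishes to order $r$ at the chosen point. The diameter of $\cC$ is at most $Ce^{-\lambda L}$. So on $\cC$ this difference is at most
$$Ce^{\Lambda C_0n}e^{-\lambda C_3n}=Ce^{-(C_0+3)n}.$$
By the invariance of $\mu$, there are a good time $i$ and one of these polynomials $U$ such that
$$\big|\mu\big({\bf 1}_{\sigma^i\cC}\,g\,U(x_0)\big)\big|\geq e^{-(C_0+1)n}.$$

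Let $W$ be $U$ multiplied by the sum of those functions $\chi(2^kx-q)$ whose supports contain a point $x_i(\xi)$ with $\xi\in\cA\cap\cC$. Then $W=U$ at these points, and $W$ is supported within distance $\rho$ of them. By (i), (ii), the invariance of $\mu$ under $\iota$, and Lemma \ref{hyp}(d),
$$d(T_\gamma-T_{\gamma'})(W)=-\mu\big({\bf 1}_{\sigma^i\cC}\,g\,U(x_0)\big).$$
Finally, $W$ is a combination of a bounded number of the $W_{k,q,d}$ with $d<r$, with coefficients at most $Ce^{\Lambda C_0n}$. One of them satisfies the required bound.
\end{proof}

{\bf Proof of Theorem 1.} We take $r(k)=r$ for $k_r\leq k<k_{r+1}$, $r\geq r_1$, where $k_{r_1}=k_{\min}$. Choose $r_1$ and $k_{\min}$ so large that all such series take their values in $\cU$ and in the given neighbourhood. The later thresholds $k_r$ are chosen by induction.

Suppose the thresholds up to $k_{r-1}$ are fixed. They already determine a bound for $\|V\|_{C^{r+3}}$, valid for all later choices. Consider the auxiliary series with $r(k)=r-1$ for all $k\geq k_{r-1}$. By Lemmas \ref{generic} and \ref{select}, there is $\eta_r>0$ such that, with probability at least $1-2^{-r}$, the property $(P_{\eta_r})$ holds throughout the $C^3$ ball of radius $\eta_r$ about its sum. Choose $k_r>k_{r-1}^2$ so large that:
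\begin{itemize}
\item the terms with $k\geq k_r$, both in the auxiliary series and in the final one, have total $C^3$ norm less than $\eta_r/2$;
\item Propositions \ref{key}--\ref{grad} apply, with this $r$ and with $\eta=\eta_r$, to all $n\geq k_r^2$, and the levels $k$ used in Propositions \ref{rare} and \ref{grad} lie in $[\sqrt n,n]$.
\end{itemize}
By the Borel--Cantelli lemma, almost surely $V$ has the property $(P_{\eta_r})$ for all large $r$.

Given a large $n$, let $r$ be the largest integer with $k_r\leq\sqrt n$. Then $n<k_{r+1}^2<k_{r+2}$, so $r\leq r(k)\leq r+1$ for $\sqrt n\leq k\leq n$. By Proposition \ref{rare}, almost surely only finitely many $n$ are exceptional.

Fix a pair of rays whose larger number of reflections is $n$, and fix a function $W=W_{k,q,d}$ at the level $k$ of Proposition \ref{grad}. Regard $f=T_\gamma-T_{\gamma'}$ as a function of the coefficient of $W$ in $V$. This coefficient is uniform on an interval of length at least
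$$2^{-5k(r+1)}\geq e^{-C_7n}.$$
It is essential here that $k=O(n/r)$, so that $C_7$ does not depend on $r$. For large $r$, Lemma \ref{hyp}(d) gives $|f''|\leq Cn\rho^{-2}\leq e^n$.

Divide the interval into equal pieces of length between $e^{-C_8n}$ and $2e^{-C_8n}$, where $C_8=\max(C_7,C_6+2)$. If $|f'|\geq e^{-C_6n}$ at one point of a piece, then $|f'|\geq e^{-C_6n}/2$ on the whole piece. Hence for any $\delta_0>0$,
$$
{\mathbb P}\big(|f|\leq e^{-\delta_0n}\ \text{and}\ |f'|\geq e^{-C_6n}\big)\leq4e^{-(\delta_0-C_6-C_8)n}.
$$
There are at most $4\kappa_0^{2n}$ pairs of rays and at most $e^n$ functions $W$. Take
$$\delta_0=C_6+C_8+2\log\kappa_0+2,$$
which depends only on $K$. The sum of the above probabilities over all pairs, all $W$ and all $n$ is then finite. By Proposition \ref{grad} and the Borel--Cantelli lemma, almost surely
$$|T_\gamma-T_{\gamma'}|\geq e^{-\delta_0n}$$
for all but finitely many pairs. By Lemma \ref{generic}(b), the remaining differences are not zero. The number of reflections of a ray is bounded by a constant times its length, and the theorem follows. \qed

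\medskip
{\bf Proof of Corollary 1.} The lengths are bounded below, so the constant $c$ in Theorem 1 can be absorbed by increasing $\delta$. This gives (S) and the first assertion.

For the second, take a planar obstacle satisfying (S). Write $K_i=\{f_i\leq0\}$, where $f_i$ is smooth with positive definite Hessian. The bodies
$$\{(x,y)\in\R^2\times\R^{N-2}:\ f_i(x)+|y|^2\leq0\}$$
are smooth and strictly convex. They project onto the $K_i$, so they satisfy (H). A periodic ray is determined by its itinerary \cite{PS1}, so its reflection points are fixed by $y\mapsto-y$. Thus all periodic rays lie in the plane $y=0$, and the length spectrum is that of the planar obstacle. \qed

\section{Open problems}

For $N\geq3$ we have proved that obstacles satisfying (S) exist, but not that they are dense. The proof uses the dimension in two essential places. One is the bounded distortion in Lemma \ref{hyp}(c). The other is the fact that powers of the differentials $dx_i$ span all polynomials on phase space.

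The sequence $r(k)$ depends on $K$ and may grow very slowly. So the argument does not apply to analytic deformations, or to finite-dimensional families such as unions of discs. We have not tried to optimize $\delta$. By counting rays, it cannot be smaller than the topological entropy of the flow.

Finally, Theorem 1 concerns almost every deformation. It leaves open whether the modified Lax--Phillips conjecture holds for every smooth obstacle satisfying (H).

\begin{thebibliography}{PS2}

\bibitem[CP]{CP} Y. Chaubet and V. Petkov, {\it Dynamical zeta functions for billiards}, arXiv:2201.00683.

\bibitem[CM]{CM} N. Chernov and R. Markarian, {\it Chaotic Billiards}, Amer. Math. Soc., Providence, 2006.

\bibitem[DJ]{DJ} D. Dolgopyat and D. Jakobson, {\it On small gaps in the length spectrum}, J. Mod. Dyn. {\bf 10} (2016), 339--352.

\bibitem[FW]{FW} N. J. Fine and H. S. Wilf, {\it Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. {\bf 16} (1965), 109--114.

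\bibitem[I]{I} M. Ikawa, {\it Decay of solutions of the wave equation in the exterior of several convex bodies}, Ann. Inst. Fourier {\bf 38} (1988), 113--146.

\bibitem[P]{P} V. Petkov, {\it Length spectrum of periodic rays for billiard flow}, arXiv:2602.03610.

\bibitem[PS1]{PS1} V. Petkov and L. Stoyanov, {\it Geometry of the Generalized Geodesic Flow and Inverse Spectral Problems}, 2nd ed., Wiley, Chichester, 2017.

\bibitem[PS2]{PS2} V. Petkov and L. Stoyanov, {\it Correlations for pairs of periodic trajectories for open billiards}, arXiv:0906.1257.

\bibitem[PoS]{PoS} M. Pollicott and R. Sharp, {\it Correlations for pairs of closed geodesics}, Invent. Math. {\bf 163} (2006), 1--24.

\bibitem[Sch]{Sch} E. Schenck, {\it Exponential gaps in the length spectrum}, J. Mod. Dyn. {\bf 16} (2020), 207--223.

\end{thebibliography}

\end{document}
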